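\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{que*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Diam}{\mathrm{Diam}}
\newcommand{\Tc}{T^{\mathrm{cons}}}

\title[Graph-dependent convergence rates for $\ell^p$-relaxation]{Sharp graph-dependent convergence rates for $\ell^p$-relaxation and the failure of monotonicity in $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

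\begin{abstract}
We determine the convergence time of asynchronous $\ell^p$-relaxation on every finite connected graph with boundary, for every $1<p<\infty$. With $N$ interior vertices, zero boundary values and fixed accuracy, the expected time from the worst initial profile is $\Theta_p(N(H_p+\log N))$, where $H_p$ is a nonlinear analog of the maximal mean hitting time of the boundary. A corresponding formula holds for arbitrary boundary values, up to an arbitrarily small change of the accuracy. We use it to settle the question of Amir, Nazarov and Peres on monotonicity in $p$. For every pair $p_1<p_2$, consensus can be slower at $p_2$ than at $p_1$ by an unbounded factor. On $n$ vertices, the largest such factor is $(\log n)^{1-o(1)}$ if $p_1\le2\le p_2$, and is at least a power of $n$ otherwise. We also show that for every $p\ne2$, subdividing edges a bounded number of times can change the convergence time by a power of $n$.
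\end{abstract}
\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite connected simple graph with $n$ vertices, and split $V$ into a nonempty interior $I$ and a nonempty boundary $B$. Fix $1<p<\infty$. For $f:V\to\R$ and $v\in V$, the local $p$-mean and the residual are
\[
 m_v(f):=\mathop{\mathrm{argmin}}_{y\in\R}\sum_{w\sim v}|y-f(w)|^p,
 \qquad R_pf(v):=f(v)-m_v(f).
\]
In the asynchronous $\ell^p$\emph{-relaxation dynamics}, $v_1,v_2,\ldots$ are independent uniform elements of $I$, and
\begin{equation}\label{eq:dyn}
 f_t(v_t)=m_{v_t}(f_{t-1}),\qquad f_t(v)=f_{t-1}(v)\quad(v\ne v_t).
\end{equation}
Given $\psi:B\to[0,1]$, let $\Omega_\psi$ be the set of profiles $f:V\to[0,1]$ with $f|_B=\psi$. Exactly one $h\in\Omega_\psi$ has $R_ph=0$ on $I$. It is the $p$-harmonic extension of $\psi$, and $f_t\to h$ almost surely for every $f_0\in\Omega_\psi$; see \cite{GPZ}. Write $\tau_p(\epsilon)$ for the first $t$ with $\|f_t-h\|_\infty\le\epsilon$, and put
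\[
 T_p(\psi,\epsilon):=\sup_{f_0\in\Omega_\psi}\E[\tau_p(\epsilon)],
 \qquad T_p(G,B,\epsilon):=\sup_\psi T_p(\psi,\epsilon).
\]
We also consider the dynamics without boundary, where $I=V$. There, $\Tc_p(G)$ denotes the supremum over $f_0:V\to[0,1]$ of the expected first time at which $\max f_t-\min f_t\le1/2$.

The worst case of these times over all $n$-vertex graphs was found, up to logarithms, by Amir, Nazarov and Peres \cite{ANP} without boundary and by Gan, Peres and Zuo \cite{GPZ} with boundary. The following was left open \cite[Section~6]{GPZ}.

\begin{que*}
What is the convergence time on a given graph? Does it decrease, up to a constant factor, as $p$ increases?
\end{que*}

\subsection{Sharp bounds using a nonlinear hitting time}

\begin{fact}\label{fa:u}
There is a unique $u:V\to\R$ such that
\begin{equation}\label{eq:u}
 u(v)=1+m_v(u)\quad(v\in I),\qquad u|_B=0.
\end{equation}
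\end{fact}

The proof is in Section~\ref{s:prelim}. We call $H_p(B):=\max_Vu$ the {\bf $p$-hitting time} of $B$. For $p=2$, \eqref{eq:u} is the first-step equation for simple random walk, so $H_2(B)$ is the maximal mean hitting time $t_B$.

\begin{thm}\label{th:zero}
Fix $p\in(1,\infty)$. There are $c_p,C_p>0$ such that for every $G$, every $B$ and every $\epsilon\in(0,1/2]$, the dynamics with zero boundary values satisfy
\[
 c_p\le\frac{T_p(0,\epsilon)}{|I|\bigl(H_p(B)+\log(2|I|)\bigr)}\le C_p\log\frac1\epsilon .
\]
If $p=2$ or $|B|=1$, the same bounds hold for $T_p(G,B,\epsilon)$.
\end{thm}

At fixed accuracy the two bounds differ by a constant, with no assumption on degrees. Even for $p=2$, this improves the upper bound $O(|I|\,t_B\log n)$ of \cite{GPZ} to the exact order $|I|(t_B+\log(2|I|))$. The quantity $H_p(B)$ can be bounded in either direction by exhibiting a single function, and it can often be computed. For instance, on the hypercube with one boundary vertex we obtain
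\begin{equation}\label{eq:cube}
 T_p(G,B,1/2)=\Theta_p\Bigl(n^{\frac p{p-1}}(\log n)^{\frac{p-2}{2p-2}}\Bigr).
\end{equation}

\subsection{Arbitrary boundary values}

When $p\neq 2$ and $\psi$ is not constant, small and large errors can decay at very different rates. Write $\|R_pf\|_I:=\max_I|R_pf|$, and let $H_p(\psi,\epsilon)$ be the least $H\in[0,\infty]$ such that
\begin{equation}\label{eq:Hdef}
 \|f-h\|_\infty\le\epsilon+H\|R_pf\|_I\qquad\text{for all }f\in\Omega_\psi .
\end{equation}
We will see that $H_p(0,\epsilon)=(1-\epsilon)H_p(B)$. In general, $H_p(\psi,\epsilon)$ can be read off from a one-parameter family of equations like \eqref{eq:u}; see \eqref{eq:Hformula}.

\begin{thm}\label{th:main}
Fix $p\in(1,\infty)$. There are $c_p,C_p>0$ such that the following hold for every $G$ and $B$, every $\psi:B\to[0,1]$ and every $\epsilon\in(0,1/2]$.
\begin{itemize}
\item[{\bf(a)}] For every $\theta\in(0,1]$,
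\[
 T_p(\psi,\epsilon)\le\frac{C_p\log(1/\epsilon)}{\theta}\,|I|\bigl(H_p(\psi,(1-\theta)\epsilon)+\log(2|I|)\bigr).
\]
\item[{\bf(b)}] If $\epsilon<1/2$ or $\psi\equiv0$, then
\[
 T_p(\psi,\epsilon)\ge c_p|I|\bigl(H_p(\psi,\epsilon)+\log(2|I|)\bigr).
\]
\end{itemize}
\end{thm}

Theorems~\ref{th:zero} and~\ref{th:main} are proved in Section~\ref{s:rates}.

\subsection{Dependence on $p$}

The worst-case exponents in \cite{ANP} are non-increasing in $p$. Question~6.1 there asks whether $p_1<p_2$ always makes the expected consensus time at $p_2$ at most a constant times that at $p_1$. A version with boundary, with worst initial profiles and with a constant depending on $p_1,p_2$, is conjectured in \cite[Question~6.1]{GPZ}. Both statements fail for every pair of exponents, and the size of the failure depends on the position of $2$.

\begin{thm}\label{th:mono}
Fix $1<p_1<p_2<\infty$. Let $\rho(n)$ be the maximum of $\Tc_{p_2}(G)/\Tc_{p_1}(G)$ over connected graphs with $2\le|V|\le n$. There are $c,C>0$, depending only on $p_1,p_2$, such that for all large $n$:
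\begin{itemize}
\item[{\bf(a)}] If $p_1\le2\le p_2$, then $c\log n/\log\log n\le\rho(n)\le C\log n$.
\item[{\bf(b)}] If $p_2<2$ or $p_1>2$, then $\rho(n)\ge n^c$.
\end{itemize}
Both lower bounds also hold for the maximum of $T_{p_2}(G,B,1/2)/T_{p_1}(G,B,1/2)$, even with $|B|=1$. In case {\rm(a)}, this ratio is at most $C\log^4n$ for every $B$.
\end{thm}

\subsection{Spectral and geometric bounds}

Let $\en_p(f):=\sum_{\{v,w\}\in E}|f(v)-f(w)|^p$, and let
\[
 \gamma:=\min_{f|_B=0,\ f\ne0}\frac{\en_2(f)}{\sum_v\deg(v)f(v)^2}
\]
be the Dirichlet spectral gap. It satisfies $1\le1/\gamma\le t_B\le2|E|\Diam(G)$; see \cite[Sections~5 and~6]{GPZ}.

\begin{thm}\label{th:gap}
Let $\epsilon\in(0,1/2]$, and put $\alpha:=2(p-2)/p$.
\begin{itemize}
\item[{\bf(a)}] If $1<p\le2$, then $T_p(G,B,\epsilon)\ge c_p|I|/\gamma$.
\item[{\bf(b)}] If $p\ge2$, then $T_p(G,B,\epsilon)\le C_p|I|\gamma^{-1}\epsilon^{-\alpha}\log^4(n/\epsilon)$.
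\item[{\bf(c)}] If $p>2$, then for every large even $L$ there is a graph with $|I|=L$, $|E|=3L$, $\Diam(G)\le4$ and $t_B\le3$, on which $T_p(G,B,\epsilon)\ge c_pL^3=c_p|I|\epsilon^{-\alpha}$ for $\epsilon=L^{-p/(p-2)}$.
\end{itemize}
\end{thm}

Question~6.2 of \cite{GPZ} asks in particular whether the bound $O(|I||E|\Diam(G)\log(n/\epsilon))$, valid for $p=2$, extends to $p>2$. By (c), it does not. By (b), it does at fixed accuracy, up to a power of $\log n$.

One might hope to replace $H_p(B)$ by a more familiar parameter, built from distances, volumes, capacities or Poincar\'e constants. The next theorem rules out every parameter that is stable under bounded subdivision of edges.

\begin{thm}\label{th:unstable}
For every $p\in(1,\infty)\setminus\{2\}$ there are $c>0$ and an integer $K$ with the following property. There are arbitrarily large graphs $G$ with $|B|=1$, and graphs $G'$ obtained from them by replacing some edges with paths of length $K$, such that
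\[
 T_p(G,B,1/2)\ge|V(G)|^c\,T_p(G',B,1/2).
\]
The same statement holds for $\Tc_p$.
\end{thm}

Theorem~\ref{th:gap} is proved in Section~\ref{s:gap}, and Theorems~\ref{th:mono} and~\ref{th:unstable} in Section~\ref{s:examples}.

\subsection{Background and history}

For $p=2$ without boundary, Elboim, Peres and Peretz \cite{EPP} placed the consensus time between constant multiples of $n/\gamma_0$ and $(n/\gamma_0)\log n$, where $\gamma_0$ is the spectral gap of simple random walk. For general $p$, the worst-case order at fixed accuracy is $n^{\max\{2p/(p-1),3\}}$ up to logarithms \cite{ANP,GPZ}.

The closest earlier work is that of Gan \cite{Gan}, on the dynamics without boundary. It finds the consensus time on expanders, and up to logarithms on boxes and bounded-degree trees. It also proves \cite[Section~4]{Gan} that on every connected graph,
\begin{equation}\label{eq:gan}
 \Tc_p(G)\le C_p\,\frac{n\log n}{\gamma_0}\qquad(p\ge2).
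\end{equation}
Thus the upper bound in Theorem~\ref{th:mono}(a) is due to Gan when $p_1=2$, and we use \eqref{eq:gan} for the other cases too. On general trees, the bounds in \cite{Gan} differ by the maximum degree. Corollary~\ref{cor:tree} removes that factor.

Profiles with small residual serve as barriers in the lower bounds of \cite{ANP,Gan}, and \eqref{eq:u} is a discrete relative of the equation for tug-of-war with a running payoff \cite{PS}. The difficulty is to transfer such barriers to random updates without a loss depending on the degrees. We do this with Lemma~\ref{lem:key}: after exponentiation, the nonlinear update is dominated by a fixed linear Markov kernel. Section~\ref{s:gap} uses Matou\v sek's extrapolation argument \cite{Mat} and the classical Caccioppoli and level-set techniques. The factor $\log n/\log\log n$ in Theorem~\ref{th:mono}(a) comes from a sequence of delays that one process meets and the other avoids, an idea that Ding and Peres \cite{DP} used for mixing times.

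\section{Preliminaries}\label{s:prelim}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $p$ (on $p_1,p_2$ when two exponents are present), and $X\asymp Y$ if also $Y\lesssim X$. Throughout, $q:=p-1$.

\subsection{Basic properties of the local $p$-mean}

Let $U(x):=\mathrm{sgn}(x)|x|^q$. The mean $m_v(f)$ is the zero of the strictly increasing function $y\mapsto\sum_{w\sim v}U(y-f(w))$. Hence
\begin{equation}\label{eq:sign}
 R_pf(v)-\delta\quad\text{has the same sign as}\quad\sum_{w\sim v}U\bigl(f(v)-\delta-f(w)\bigr).
\end{equation}
Also, $m_v(f)$ is strictly increasing in the value at each neighbor, and $m_v(af+b)=am_v(f)+b$ for all real $a,b$. It follows that $m_v$ is $1$-Lipschitz for the supremum norm, that $\|f_t-h\|_\infty$ is non-increasing, and that the dynamics commute with the reflection $f\mapsto1-f$.

For $b\ne0$ we have
\begin{equation}\label{eq:U}
 |U(a+b)-U(a)|\asymp|b|(|a|+|b|)^{p-2}.
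\end{equation}
Indeed, by homogeneity we may take $b=1$. The ratio of the two sides is then continuous and positive, and tends to $q$ as $|a|\to\infty$. With $\kappa(a):=(1+|a|)^{p-2}$, this gives
\begin{equation}\label{eq:kappa}
 U(a)-U(a-\tfrac14)\gtrsim\kappa(a),\qquad
 U(a+x)-U(a)\lesssim\kappa(a)(x+x^q)\quad(x\ge\tfrac12).
\end{equation}

\subsection{Profiles with prescribed residual}

\begin{lem}\label{lem:comp}
If $f\le g$ on $B$ and $R_pf\le R_pg$ on $I$, then $f\le g$ on $V$.
\end{lem}
\begin{proof}
Suppose that $f-g$ has a maximum $M>0$, attained at $v$. Then $v\in I$ and $m_v(f)\ge m_v(g+M)$, although $f\le g+M$. By strict monotonicity, the maximum is attained at every neighbor of $v$. Since $G$ is connected, it is attained on $B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fa:u}]
Lemma~\ref{lem:comp} gives uniqueness. It also shows that $\|R_pf\|_I>0$ for every nonzero $f$ vanishing on $B$. By compactness and homogeneity, such $f$ satisfy $\|f\|_\infty\le C\|R_pf\|_I$ for some $C=C(G,B,p)$. Let $u_0=0$, and let $u_{k+1}(v)=1+m_v(u_k)$ on $I$ and $u_{k+1}=0$ on $B$. By induction, $0\le u_{k+1}-u_k\le1$, so $0\le R_pu_k\le1$ on $I$. Thus $(u_k)$ is bounded, and it increases to a solution.
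\end{proof}

Note that $H_p(B)\ge1$. If $f|_B=0$, then comparison with multiples of $u$ gives
\begin{equation}\label{eq:cert}
\begin{gathered}
 \|f\|_\infty\le H_p(B)\|R_pf\|_I,\\
 H_p(B)\ge\max f\ \text{ if }R_pf\le1\text{ on }I,\qquad
 H_p(B)\le\max f\ \text{ if }R_pf\ge1\text{ on }I.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:obstacle}
For every $\psi$ and $\delta>0$ there is $g=g^\psi_\delta\in\Omega_\psi$ such that
\[
 g(v)=\min\{1,\delta+m_v(g)\}\qquad(v\in I),
\]
and such that $g\ge f$ whenever $f\in\Omega_\psi$ and $R_pf\le\delta$ on $I$. In particular, $g\ge h$ and $0\le R_pg\le\delta$ on $I$, with $R_pg=\delta$ wherever $g<1$.
\end{lem}
\begin{proof}
The right-hand side defines a continuous monotone map $\Phi:\Omega_\psi\to\Omega_\psi$. Its iterates, started from the largest element of $\Omega_\psi$, decrease to a fixed point $g$. If $R_pf\le\delta$ on $I$, then $f\le\Phi f$, so $f$ lies below every iterate.
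\end{proof}

Let $\omega(\delta)$ be the larger of $\|g^\psi_\delta-h\|_\infty$ and $\|g^{1-\psi}_\delta-(1-h)\|_\infty$. By the lemma, this is the largest error of a profile in $\Omega_\psi$ with $\|R_pf\|_I\le\delta$. Therefore
\begin{equation}\label{eq:Hformula}
 H_p(\psi,\epsilon)=H_p(1-\psi,\epsilon)=\sup_{\delta>0}\frac{(\omega(\delta)-\epsilon)_+}{\delta}.
\end{equation}

\section{Convergence rates on an arbitrary graph}\label{s:rates}

\subsection{Domination by a linear kernel}

The next lemma is a substitute for Jensen's inequality. Its kernel does not depend on the perturbation $x$, and its constant does not depend on the degree.

\begin{lem}\label{lem:key}
There is $\lambda=\lambda_p\ge1$ with the following property. For every $g:V\to\R$ there is a stochastic matrix $P_g$ on $V$ such that, for all $x:V\to\R$ and $v\in V$,
\begin{equation}\label{eq:key}
 \exp\Bigl(\lambda\bigl(m_v(g+x)-m_v(g)-\tfrac12\bigr)\Bigr)\le\sum_{w\sim v}P_g(v,w)e^{\lambda x(w)}.
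\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:kappa}, choose $c_0>0$ with $U(a)-U(a-\frac14)\ge c_0\kappa(a)$ for all $a$. We claim that if $\lambda$ is large enough, then
\begin{equation}\label{eq:scalar}
 U(a+y-\tfrac12)-U(a)\le c_0\kappa(a)(e^{\lambda y}-1)\qquad(a,y\in\R).
\end{equation}
For $y\le\frac14$, the left side is at most $-c_0\kappa(a)$. For $\frac14<y\le\frac12$, it is nonpositive and the right side is positive. For $y>\frac12$, it is at most $C\kappa(a)(y+y^q)$ by \eqref{eq:kappa}, and we choose $\lambda$ so that $C(y+y^q)\le c_0(e^{\lambda y}-1)$ for all such $y$.

Put $a_w:=g(w)-m_v(g)$ for $w\sim v$, so that $\sum_{w\sim v}U(a_w)=0$. Let $P_g(v,\cdot)$ be the probability vector on the neighbors of $v$ proportional to $\kappa(a_w)$. Adding a constant to $x$ multiplies both sides of \eqref{eq:key} by the same factor, so we may assume that the right side equals $1$. Summing \eqref{eq:scalar} then gives
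\[
 \sum_{w\sim v}U\bigl(g(w)+x(w)-m_v(g)-\tfrac12\bigr)\le c_0\sum_{w\sim v}\kappa(a_w)(e^{\lambda x(w)}-1)=0.
\]
Hence $m_v(g+x)\le m_v(g)+\frac12$, as required.
\end{proof}

\subsection{Barriers for the random dynamics}

In the following proposition, $B$ may be empty and $g$ is deterministic.

\begin{prop}\label{prop:barrier}
Let $g:V\to\R$, $\delta>0$ and $K\ge0$.
\begin{itemize}
\item[{\bf(a)}] Suppose that $A\subseteq I$, and that $R_pg\ge\delta$ and $f_0\le g+K\delta$ on $A$. Let $\mathcal G_t$ be the event that $f_s\le g$ on $V\setminus A$ for all $s\le t$. Then
\[
 \Pr\bigl(\mathcal G_t\text{ and }\max_V(f_t-g)>\delta\bigr)\le|A|\exp\Bigl(\lambda K-\frac t{3|I|}\Bigr).
\]
\item[{\bf(b)}] Suppose that $R_pg\le\delta$ on $I$ and $f_0\ge g$ on $V$. Then for every $v\in V$,
\[
 \Pr\bigl(f_t(v)\le g(v)-K\delta\bigr)\le\exp\Bigl(\frac{e^{2\lambda}t}{|I|}-K\Bigr).
\]
\end{itemize}
\end{prop}
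\begin{proof}
By scaling, assume that $\delta=1$.

{\bf(a)} Let $Y_t(v):=(e^{\lambda(f_t(v)-g(v))}-1)_+\mathbf 1_{\mathcal G_t}$, which vanishes for $v\notin A$. If $v_t\ne v$, then $Y_t(v)\le Y_{t-1}(v)$. If $v_t=v\in A$, then $g(v)\ge m_v(g)+1$, and Lemma~\ref{lem:key} with $x=f_{t-1}-g$ gives
\[
 e^{\lambda(f_t(v)-g(v))}\le e^{-\lambda/2}\sum_wP_g(v,w)e^{\lambda(f_{t-1}(w)-g(w))}.
\]
Since $e^{-\lambda/2}\le\frac23$, it follows that $Y_t(v)\le\frac23\sum_wP_g(v,w)Y_{t-1}(w)$. The matrix $P_g$ is deterministic and $v_t$ is independent of the past. Therefore
\[
 \max_v\E[Y_t(v)]\le\Bigl(1-\frac1{3|I|}\Bigr)\max_v\E[Y_{t-1}(v)].
\]
We have $Y_0\le e^{\lambda K}$, and on the event in question $Y_t(v)>1$ for some $v\in A$. Markov's inequality finishes the proof.

{\bf(b)} Let $X_t(v):=e^{\lambda(g(v)-f_t(v))}$, so that $X_0\le1$. If $v_t=v$, apply Lemma~\ref{lem:key} to $-g$ with $x=g-f_{t-1}$. As $g(v)\le m_v(g)+1$, we get
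\[
 X_t(v)\le e^{3\lambda/2}\sum_wP_{-g}(v,w)X_{t-1}(w).
\]
Thus $\max_v\E[X_t(v)]\le(1+e^{2\lambda}/|I|)^t$. Now use Markov's inequality and $\lambda\ge1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:zero} and~\ref{th:main}}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Let $H:=H_p(\psi,(1-\theta)\epsilon)$, which we may assume is finite. We first bound the time needed to halve the error. Suppose that $x\ge\epsilon$ and $\|f_0-h\|_\infty\le2x$. Put
\[
 \delta:=\frac{\theta x}{H+1},\qquad K:=\frac{2x}\delta=\frac{2(H+1)}\theta,\qquad g:=g^\psi_\delta .
\]
Then $f_0\le h+2x\le g+K\delta$, and \eqref{eq:Hdef} gives
\[
 g+\delta\le h+(1-\theta)\epsilon+(H+1)\delta\le h+x.
\]
Apply Proposition~\ref{prop:barrier}(a) with $A=\{v\in I:g(v)<1\}$. The event $\mathcal G_t$ always holds, because $f_s\in\Omega_\psi$. The same argument applies to $1-f_t$, so
\[
 \Pr(\tau_p(x)>t)\le2|I|\exp\Bigl(\lambda K-\frac t{3|I|}\Bigr).
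\]
Summing the minimum of this bound and $1$ over $t$ yields
\[
 \E[\tau_p(x)]\lesssim\theta^{-1}|I|\bigl(H+\log(2|I|)\bigr).
\]
The initial error is at most $1$. By the strong Markov property, it remains to add these bounds for $x=2^j\epsilon$ with $0\le j<\lceil\log_2(1/\epsilon)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Choose $f_0(v)\in\{0,1\}$ with $|f_0(v)-h(v)|>\epsilon$ for each $v\in I$. Every interior vertex must then be selected by time $\tau_p(\epsilon)$, so coupon collecting gives $T_p(\psi,\epsilon)\gtrsim|I|\log(2|I|)$.

It now suffices to prove $T_p(\psi,\epsilon)\gtrsim|I|K$ whenever $1\le K<H_p(\psi,\epsilon)$. For such $K$ there are $g\in\Omega_\psi$ and $v\in I$ with $|g(v)-h(v)|>\epsilon+K\delta$, where $\delta:=\|R_pg\|_I>0$. By reflection, assume that $g(v)>h(v)$. Start from $f_0=g$, and let $t:=\lfloor e^{-2\lambda}|I|K/2\rfloor$. Since the error is non-increasing, Proposition~\ref{prop:barrier}(b) gives
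\[
 \Pr(\tau_p(\epsilon)\le t)\le\Pr\bigl(f_t(v)\le g(v)-K\delta\bigr)\le e^{-1/2}.
\]
Hence $\E[\tau_p(\epsilon)]\ge(1-e^{-1/2})(t+1)\gtrsim|I|K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zero}]
For $f\in\Omega_0$, \eqref{eq:cert} gives
\[
 \|f\|_\infty-\epsilon\le(1-\epsilon)\|f\|_\infty\le(1-\epsilon)H_p(B)\|R_pf\|_I,
\]
with equality for $f=u/H_p(B)$. Thus $H_p(0,\epsilon)=(1-\epsilon)H_p(B)$. If $\psi$ is constant or $p=2$, then $R_p(f-h)=R_pf$ on $I$, so $H_p(\psi,0)\le H_p(B)$ by \eqref{eq:cert}. Apply Theorem~\ref{th:main} with $\theta=1$.
\end{proof}

\begin{rem}
If all interior vertices are updated simultaneously, monotonicity alone gives $f_t\le g+(K-t)_+\delta$ in the proof of Theorem~\ref{th:main}(a), and $f_t\ge g-t\delta$ in the proof of (b). So that theorem also holds for the synchronous dynamics, with $|I|(H_p+\log(2|I|))$ replaced by $H_p+1$.
\end{rem}

\subsection{The dynamics without boundary}

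The same barriers give a lower bound for the consensus time on every graph.

\begin{prop}\label{prop:two}
If $A_1,A_2\subset V$ are disjoint and nonempty, then
\[
 \Tc_p(G)\gtrsim n\min\{H_p(V\setminus A_1),H_p(V\setminus A_2)\}.
\]
\end{prop}
\begin{proof}
Let $H$ be the minimum. Let $g_i$ be the solution of \eqref{eq:u} with boundary $V\setminus A_i$, divided by its maximum, and choose $a_i\in A_i$ with $g_i(a_i)=1$. Outside $A_i$ we have $R_pg_i\le0$, so $R_pg_i\le1/H$ on all of $V$.

Start from $f_0=\mathbf 1_{A_1}$. Then $f_0\ge g_1$ and $1-f_0\ge g_2$. If the oscillation has fallen to $1/2$ by time $t$, then $f_t(a_1)\le3/4$ or $1-f_t(a_2)\le3/4$. By Proposition~\ref{prop:barrier}(b), this has probability at most $2\exp(e^{2\lambda}t/n-H/4)$. That is at most $2/e$ when $H\ge8$ and $t\le e^{-2\lambda}nH/8$. When $H<8$, it suffices to note that $a_1$ or $a_2$ must be updated, which takes $n/2$ steps on average.
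\end{proof}

The next lemma will turn examples with boundary into examples without boundary.

\begin{lem}\label{lem:anchor}
Let $B=\{z\}$ and $H=H_p(B)$. Form $G^+$ by attaching $N$ new leaves to $z$. There is $C_p$ such that if $N\ge\max\{C_p,(nH)^{4p}\}$, then
\[
 NH\lesssim\Tc_p(G^+)\lesssim N(H+\log N).
\]
\end{lem}
\begin{proof}
For the lower bound, take $A_1=I$, and let $A_2$ consist of $z$ and the new leaves. Since $N\ge nH^q$, \eqref{eq:sign} shows that $H\mathbf 1_{A_2}$ has residual at most $1$ on $A_2$. By \eqref{eq:cert}, both hitting times in Proposition~\ref{prop:two} are at least $H$.

For the upper bound, let $\en_t$ be the energy $\en_p(f_t)$ on $G^+$, which is non-increasing. The edges of $G$ contribute at most $n^2$ to it, and updating a new leaf removes the contribution of its edge. Hence
\[
 \E[\en_{t+1}-n^2\mid f_t]\le\Bigl(1-\frac1{n+N}\Bigr)(\en_t-n^2).
\]
At time $t_1:=\lceil2N\log N\rceil$ the expected energy is therefore at most $2n^2$, and $\en_{t_1}\le4n^2$ with probability at least $1/2$. Condition on such a profile, restart the clock, and let $a:=f_0(z)$.

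From now on, the vector of differences between $z$ and the new leaves has $\ell^p$ norm at most $(4n^2)^{1/p}$. By Minkowski's inequality, each update moves the value at $z$ by at most $2(4n^2/N)^{1/p}$. Let $t_2:=\lceil C'N(H+\log N)\rceil$, with $C'=C'(p)$ chosen below. Since $n^2H\le N^{1/(2p)}$, the expected total movement at $z$ by time $t_2$ is $\lesssim C'N^{-1/(2p)}\log N$. For large $C_p$, the event
\[
 \mathcal G:=\{|f_s(z)-a|\le1/8\text{ for all }s\le t_2\}
\]
thus has probability at least $3/4$.

Apply Proposition~\ref{prop:barrier}(a) to the dynamics on $G^+$, with $A=V\setminus\{z\}$ and $K=1/\delta=16H$. Take $g=a+\frac18+\delta u$ on $V$ and $g=1$ on the new leaves, so that $g+\delta\le a+\frac14$ on $V$. Do the same for $1-f_t$. If $C'$ is large, then outside an event of probability $1/4$ all new leaves are updated by time $t_2$, and $\mathcal G$ implies $|f_{t_2}-a|\le1/4$ on $V$. On $\mathcal G$, every updated new leaf is also within $1/4$ of $a$.

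So from any initial profile, the oscillation is at most $1/2$ after $t_1+t_2$ steps with probability at least $1/4$. Iterating proves the bound.
\end{proof}

\subsection{Trees and the hypercube}

Let $G$ be a tree rooted at $r$, with $B=\{r\}$, and let $d(v)$ be the increment of $u$ from the parent of $v$ to $v$. By \eqref{eq:sign}, equation \eqref{eq:u} is solved in one pass from the leaves:
\begin{equation}\label{eq:tree}
 d(v)=1+\Bigl(\sum_{w\text{ child of }v}(d(w)+1)^q\Bigr)^{1/q}.
\end{equation}

\begin{cor}\label{cor:tree}
On every tree, $H_*:=\min_rH_p(\{r\})$ satisfies
\[
 nH_*\lesssim\Tc_p(G)\lesssim nH_*(\log(en))^{1+1/q}.
\]
\end{cor}
\begin{proof}
Gan \cite[Section~1.3]{Gan} gives the upper bound with a parameter $T_G$ in place of $H_*$. That parameter is obtained by deleting the leading $1$ in \eqref{eq:tree} at non-leaves, so $T_G\le H_*$.

For the lower bound, note that $H_p(\{r\})$ is the maximum of $H_p(V\setminus A)$ over the components $A$ of $G-r$. Let each vertex $r$ point to its neighbor in a maximizing component. There are $n$ arrows and $n-1$ edges, so some two neighbors point to each other. Apply Proposition~\ref{prop:two} to the two sides of their edge.
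\end{proof}

On $\{0,1\}^k$ with $B=\{0\}$, the function $u$ depends only on the Hamming weight. Its increments $d_1,\ldots,d_k$ satisfy $d_k=1$ and $iU(d_i-1)=(k-i)U(d_{i+1}+1)$. With $b_i:=\binom{k-1}{i-1}^{1/q}$, the solution is $d_i=1+2\sum_{j>i}b_j/b_i$. Since $b_1=1$ and $\sum_i1/b_i\lesssim1$, we get
\[
 H_p(B)\asymp\sum_jb_j\asymp\sqrt k\,\bigl(2^k/\sqrt k\bigr)^{1/q},
\]
which proves \eqref{eq:cube}.

\section{Proof of Theorem~\ref{th:gap}: comparison with the spectral gap}\label{s:gap}

\subsection{Two inequalities on graphs}

For an oriented edge $e=(v,w)$, write $\nabla f(e):=f(v)-f(w)$ and $\bar f(e):=\max\{f(v),f(w)\}$. Sums over $e$ count each edge once. Put $\cL f(v):=\sum_{w\sim v}U(f(v)-f(w))$, so that
\begin{equation}\label{eq:parts}
 \sum_v\zeta(v)\cL f(v)=\sum_eU(\nabla f)\nabla\zeta .
\end{equation}

\begin{lem}\label{lem:cacc}
If $f:V\to[0,H]$ and $\zeta:V\to[0,\infty)$, then
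\[
 \sum_v\zeta(v)\Bigl(2-\frac{f(v)}H\Bigr)\cL f(v)+\frac1H\sum_e\bar\zeta\,|\nabla f|^p\le2\sum_e|\nabla f|^q|\nabla\zeta|.
\]
\end{lem}
\begin{proof}
Let $\chi:=2-f/H\in[1,2]$, and orient each edge $(v,w)$ so that $\zeta(v)\ge\zeta(w)$. Then $\nabla(\zeta\chi)=-\bar\zeta\,\nabla f/H+\chi(w)\nabla\zeta$. Apply \eqref{eq:parts} to $\zeta\chi$.
\end{proof}

For $r>1$, let $\Gamma_r$ be the minimum of $(\en_r(\varphi)/\sum_e\bar\varphi^r)^{1/r}$ over nonzero $\varphi\ge0$ that vanish on $B$. Then
\begin{equation}\label{eq:extra}
 \gamma\le\Gamma_2^2\le2\gamma,\qquad\Gamma_r\le\frac sr\,\Gamma_s\quad(r\le s).
\end{equation}
The first assertion holds because $\sum_e\bar\varphi^2\le\sum_v\deg(v)\varphi(v)^2\le2\sum_e\bar\varphi^2$. The second is Matou\v sek's extrapolation \cite{Mat}: test $\Gamma_r$ with $\varphi^{s/r}$, use $|\nabla(\varphi^{s/r})|\le\frac sr\bar\varphi^{s/r-1}|\nabla\varphi|$, and apply H\"older's inequality.

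\subsection{Lower bound for $p\le2$}

By Theorem~\ref{th:zero}, part (a) follows from the next proposition.

\begin{prop}\label{prop:small}
If $1<p\le2$, then $H_p(B)\gtrsim1/\gamma$.
\end{prop}
\begin{proof}
Let $H=H_p(B)$. For $v\in I$ we have $\sum_{w\sim v}U(u(v)-1-u(w))=0$, so \eqref{eq:kappa} gives $\cL u(v)\gtrsim\sum_{w\sim v}\kappa(u(v)-u(w))$. Let $\varphi\ge0$ vanish on $B$. By Lemma~\ref{lem:cacc} with $\zeta=\varphi^p$ and Young's inequality,
\begin{align*}
 \sum_e\bar\varphi^p\Bigl(c\kappa(\nabla u)+\frac{|\nabla u|^p}H\Bigr)
 &\le2p\sum_e(\bar\varphi|\nabla u|)^q|\nabla\varphi|\\
 &\le\sum_e\bar\varphi^p\frac{|\nabla u|^p}{2H}+CH^q\en_p(\varphi).
\end{align*}
Considering $|a|\le\sqrt H$ and $|a|>\sqrt H$ separately, and using $p\le2$, we see that $\kappa(a)+|a|^p/H\gtrsim H^{p/2-1}$ for all $a$. Thus $\sum_e\bar\varphi^p\lesssim H^{p/2}\en_p(\varphi)$, which means that $H\gtrsim\Gamma_p^{-2}$. Now apply \eqref{eq:extra}.
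\end{proof}

\subsection{Upper bound for $p\ge2$}

\begin{proof}[Proof of Theorem~\ref{th:gap}(b)]
Fix $\psi$ and $\delta\in(0,1]$. Let $f:=g_\delta^\psi$, $\phi:=f-h$ and $x:=\max\phi$. By \eqref{eq:Hformula} and Theorem~\ref{th:main}(a) with $\theta=1/2$, it suffices to show that $x>\epsilon/2$ implies
\begin{equation}\label{eq:goal}
 x/\delta\lesssim\gamma^{-1}\epsilon^{-\alpha}\log^3(n/\epsilon).
\end{equation}

Define a measure on $V$ by $\mu(v):=\sum_{w\sim v}(|f(v)-f(w)|+\delta)^{p-2}$. By \eqref{eq:sign} and \eqref{eq:U}, $0\le\cL f(v)\lesssim\delta\mu(v)$ on $I$. Every nonempty set has measure between $\delta^{p-2}$ and $2^{p-2}n^2$. Choose an integer $k\lesssim\log(n/\delta)$ with $2^{k-1}\ge n^2(2/\delta)^{p-2}$, and put $\sigma:=x/k$. The sets $A_j:=\{\phi\ge j\sigma\}$, $1\le j\le k$, are nonempty subsets of $I$. Hence $\mu(A_j)\le2\mu(A_{j+1})$ for some $1\le j<k$. Set
\[
 A:=A_{j+1},\qquad\eta:=\min\{(\phi/\sigma-j)_+,1\},\qquad Z:=\sum_v\eta(v)\cL f(v).
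\]
Then $\eta=1$ on $A$ and $\eta=0$ outside $A_j$, so $Z\lesssim\delta\mu(A)$.

On the other hand, $Z=\sum_e(U(\nabla f)-U(\nabla h))\nabla\eta$, since $\cL h=0$ on $I$. On every edge, $\nabla\eta\,\nabla\phi\ge0$ and $|\nabla\phi|\ge\sigma|\nabla\eta|$. Thus \eqref{eq:U} gives
\begin{equation}\label{eq:Z}
 Z\gtrsim\sigma\sum_e|\nabla f|^{p-2}|\nabla\eta|^2+\sigma^q\en_p(\eta)>0.
\end{equation}
By \eqref{eq:extra} and \eqref{eq:Z},
\[
 D:=\sum_{v\in A}\deg(v)\le2\sum_e\bar\eta^p\lesssim\gamma^{-p/2}\sigma^{-q}Z.
\]
Lemma~\ref{lem:cacc} with $H=1$ and $\zeta=\eta^2$ gives $\sum_e\bar\eta^2|\nabla f|^p\le4\sum_e\bar\eta|\nabla f|^q|\nabla\eta|$. By Cauchy--Schwarz and \eqref{eq:Z},
\[
 S:=\sum_{v\in A}\sum_{w\sim v}|f(v)-f(w)|^p\le2\sum_e\bar\eta^2|\nabla f|^p\le32\sum_e|\nabla f|^{p-2}|\nabla\eta|^2\lesssim\frac Z\sigma.
\]
H\"older's inequality gives $\mu(A)\lesssim S^{1-2/p}D^{2/p}+\delta^{p-2}D$. Substituting into $Z\lesssim\delta\mu(A)$ and dividing by $Z$, we obtain
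\[
 1\lesssim\frac\delta\sigma\,\gamma^{-1}\sigma^{-\alpha}+\Bigl(\frac\delta\sigma\Bigr)^q\gamma^{-p/2}.
\]
Since $\gamma,\sigma\le1$ and $p\le2q$, this implies $\sigma/\delta\lesssim\gamma^{-1}\sigma^{-\alpha}$. As $\alpha<2$, we get
\[
 x/\delta\lesssim\gamma^{-1}\epsilon^{-\alpha}\log^3(n/\delta).
\]
Finally, $x>\epsilon/2$ and $1/\gamma\le n^3$, so this inequality forces $\log(n/\delta)\lesssim\log(n/\epsilon)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}(c)]
Take a path $x_0,\ldots,x_L$, and attach a new vertex $w_i$ to $x_i$ for $0<i<L$. Let $B$ consist of $x_0$, $x_L$ and all the $w_i$, and add one interior vertex adjacent to all of $B$. This graph has the stated size and diameter. Also $t_B\le3$, since each step from $I$ enters $B$ with probability at least $1/3$.

Set $\psi(x_0)=0$, $\psi(x_L)=1/2$ and $\psi(w_i)=i/(2L)$, so that $h(x_i)=i/(2L)$. Let $f(x_i):=h(x_i)+8\epsilon\,i(L-i)/L^2$, and let $f=h$ elsewhere. For large $L$ we have $f\in\Omega_\psi$ and $\|f-h\|_\infty=2\epsilon$. The increments $d_i:=f(x_i)-f(x_{i-1})$ satisfy $d_i\ge1/(4L)$ and $d_i-d_{i+1}=16\epsilon/L^2$. In particular, $R_pf\ge0$ on $I$.

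With $\delta:=8^p\epsilon/L^2$, the sum in \eqref{eq:sign} at $x_i$ is at most
\[
 U(d_i)-U(d_i+\delta/2)+(2\epsilon)^q\le-\frac\delta2(4L)^{2-p}+2^q\epsilon L^{-p}\le0,
\]
where we used $\epsilon^{p-2}=L^{-p}$. Hence $\|R_pf\|_I\le\delta$ and $H_p(\psi,\epsilon)\ge\epsilon/\delta=8^{-p}L^2$. Apply Theorem~\ref{th:main}(b).
\end{proof}

\section{Proofs of Theorems~\ref{th:mono} and~\ref{th:unstable}: constructions}\label{s:examples}

\subsection{Networks of bundles}

An $(M,\ell)$\emph{-bundle} between two vertices consists of $M$ internally disjoint paths of $\ell$ edges joining them. A single edge is a $(1,1)$-bundle. Each graph below consists of \emph{junctions} joined by internally disjoint bundles, and its boundary is one junction $z$. We abbreviate $H_p(\{z\})$ to $H_p$.

For a function $\varphi$ on the junctions with $\varphi(z)=0$, define
\begin{equation}\label{eq:J}
 J(x):=\sum M\ell^{-q}\,U\bigl(\varphi(x)-\varphi(y)-\ell^2\bigr).
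\end{equation}
The sum runs over the bundles at $x$, where $(M,\ell)$ is the type of the bundle and $y$ is its other end. We call $M\ell^{-q}$ the \emph{coefficient} of the bundle.

\begin{lem}\label{lem:bundle}
If $J\le0$ at all junctions other than $z$, then $H_p\ge\max\varphi$. If $J\ge0$ at all of them, then $H_p\le\max\varphi+\ell_{\max}^2$, where $\ell_{\max}$ is the largest length of a bundle.
\end{lem}
\begin{proof}
On each path of length $\ell$ from $x$ to $y$, give the $i$th vertex the value
\[
 \varphi(x)+\frac i\ell\bigl(\varphi(y)-\varphi(x)\bigr)+i(\ell-i).
\]
The $p$-mean of two numbers is their midpoint, so the residual equals $1$ inside the paths. At a junction $x$, the sum in \eqref{eq:sign} with $\delta=1$ is exactly $J(x)$. Apply \eqref{eq:cert}.
\end{proof}

In the next three subsections, $q_i:=p_i-1$ and $a:=1+2^{1+1/q_1}$, so that $(a-1)^{q_1}=2\cdot2^{q_1}$.

\subsection{An unbounded ratio for every $p_1<p_2$}\label{s:A}

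The first graph is a sequence of $k$ delays. Before each delay there is a long, wide exit to the boundary, which is effective at $p_1$ and negligible at $p_2$.

For $k\ge2$, put
\[
 \ell:=\bigl\lceil(2k^{q_2})^{1/(q_2-q_1)}\bigr\rceil\ge k,\quad M:=\lceil\ell^{q_1}\rceil,\quad Q:=\lceil\ell^{q_2}\rceil,\quad W_j:=Q^{k-j}.
\]
The junctions are $x_0=z$ and $x_j,y_j$ for $1\le j\le k$. For each such $j$, join
\begin{itemize}
\item $x_j$ to $y_j$ by a $(W_j,2)$-bundle;
\item $x_j$ to $z$ by an $(MW_j,2\ell)$-bundle;
\item $y_j$ to $x_{j-1}$ by a $(QW_j,2\ell)$-bundle.
\end{itemize}
The number of vertices satisfies $\log n\lesssim k\log k$.

\begin{prop}\label{prop:A}
This graph has $H_{p_1}\lesssim\ell^2$ and $H_{p_2}\ge k\ell^2$.
\end{prop}
\begin{proof}
After division by $2^{-q}W_j$, the quantities $J(y_j)$ and $J(x_j)$ become, respectively,
\begin{gather*}
 U\bigl(\varphi(y_j)-\varphi(x_j)-4\bigr)+Q\ell^{-q}U\bigl(\varphi(y_j)-\varphi(x_{j-1})-4\ell^2\bigr),\\
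 U\bigl(\varphi(x_j)-\varphi(y_j)-4\bigr)+M\ell^{-q}U\bigl(\varphi(x_j)-4\ell^2\bigr)
 +\ell^{-q}U\bigl(\varphi(x_j)-\varphi(y_{j+1})-4\ell^2\bigr),
\end{gather*}
where the last term is absent for $j=k$.

For $p=p_1$, take $\varphi(x_j)=4a\ell^2$ and $\varphi(y_j)=4(a+1)\ell^2$ for $j\ge1$. Both terms of the first line are nonnegative. Since $M\ge\ell^q$, the second line is at least $(4(a-1)\ell^2)^q-2(8\ell^2)^q=0$.

For $p=p_2$, take $\varphi(x_j)=j\ell^2$ and $\varphi(y_j)=(j+1)\ell^2$. The first line is at most $U(\ell^2)+U(-2\ell^2)<0$. The second is at most $\ell^{2q}(-1+M\ell^{-q}k^q)$, which is nonpositive by the choice of $\ell$. Lemma~\ref{lem:bundle} gives both claims.
\end{proof}

\subsection{A polynomial ratio for $p_1<p_2<2$}\label{s:B}

The second graph is a thick path with shortcuts along its far half. The shortcuts have little effect at $p_1$. At $p_2$ they make the segments of that half act in parallel, which slows the process because $q_2<1$.

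For a large integer $\ell$, put $M:=\lceil\ell^{q_1}\rceil$ and $L:=\lfloor\ell^{q_2}/M\rfloor\asymp\ell^{q_2-q_1}$. The junctions are $z,b_0,\ldots,b_L$. Join $z$ to $b_0$ by an $(M,L\ell)$-bundle. For $1\le i\le L$, join $b_{i-1}$ to $b_i$ both by an $(M,\ell)$-bundle and by a single edge.

\begin{prop}\label{prop:B}
This graph has $H_{p_1}\lesssim L^2\ell^2$ and $H_{p_2}\ge L^{1+1/q_2}\ell^2$.
\end{prop}
\begin{proof}
Write $\Delta_i:=\varphi(b_i)-\varphi(b_{i-1})$. Then
\begin{align*}
 J(b_0)&=M(L\ell)^{-q}U\bigl(\varphi(b_0)-L^2\ell^2\bigr)-U(\Delta_1+1)-M\ell^{-q}U(\Delta_1+\ell^2),\\
 J(b_i)&=\bigl[U(\Delta_i-1)-U(\Delta_{i+1}+1)\bigr]+M\ell^{-q}\bigl[U(\Delta_i-\ell^2)-U(\Delta_{i+1}+\ell^2)\bigr]
\end{align*}
for $1\le i\le L$, where terms containing $\Delta_{L+1}$ are omitted.

For $p=p_1$, take $\Delta_i=(2(L-i)+1)\ell^2$ and $\varphi(b_0)=aL^2\ell^2$. Both brackets are nonnegative. Since $M\ge\ell^q$,
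\[
 J(b_0)\ge M((a-1)L\ell)^q-2M\ell^{-q}(2L\ell^2)^q=0.
\]
Here $\max\varphi=(a+1)L^2\ell^2$, which gives the first claim.

For $p=p_2$, take $\Delta_i=((L-i)M)^{1/q}\ell$ and $\varphi(b_0)=L^{1+1/q}\ell^2$. Since $LM\le\ell^q$, we have $0\le\Delta_i\le\ell^2$. Therefore
\[
 J(b_i)\le\Delta_i^q-\Delta_{i+1}^q-M\ell^q=0\qquad(0<i<L).
\]
Also $J(b_L)<0$, and $J(b_0)\le LM\ell^q-(L-1)M\ell^q-M\ell^q=0$.
\end{proof}

\subsection{A polynomial ratio for $2<p_1<p_2$}\label{s:C}

The third graph is a cascade of $k$ amplifiers along a trunk. Each multiplies the drop of $u$ along the trunk by a factor governed by the ratio of two coefficients. A bounded change in that ratio is thus raised to the power $k\asymp\log n$.

Fix an integer $K$ with $K^{q_2}\ge4^{q_2}\lceil K^{q_1}\rceil$. Let $\ell$ be a large multiple of $4K$, and put
\[
 L:=\ell/4,\qquad M:=\lfloor\ell^{q_1}\rfloor,\qquad W:=\ell\lceil K^{q_1}\rceil.
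\]
Let $k$ be the largest integer with $\ell(4^kK)^{q_2}\le M$. Then $4^k\asymp\ell^{(q_1-1)/q_2}$, which is a positive power of $\ell$ because $p_1>2$.

The junctions are $o_0,\ldots,o_k$, $o_{k+1}=z$, and $b_{j,i}$ for $1\le j\le k$ and $0\le i\le L$. There are four kinds of bundles:
\begin{itemize}
\item \emph{trunk:} a $(W,\ell)$-bundle from $o_{j-1}$ to $o_j$, for $1\le j\le k+1$;
\item \emph{chain:} an $(M,2)$-bundle from $b_{j,i-1}$ to $b_{j,i}$, for $1\le i\le L$;
\item \emph{tooth:} a $(1,\ell)$-bundle from each $b_{j,i}$ to $o_{j-1}$;
\item \emph{outlet:} an $(\ell,\ell/K)$-bundle from $b_{j,0}$ to $o_j$.
\end{itemize}
Call this graph $G$. Let $G'$ be obtained by replacing every edge of every outlet with a path of length $K$, so that the outlets become $(\ell,\ell)$-bundles.

\begin{prop}\label{prop:C}
On $G$ we have $H_{p_1}\lesssim2^k\ell^2$ and $H_{p_2}\ge4^k\ell^2$. On $G'$ we have $H_{p_2}\lesssim2^k\ell^2$.
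\end{prop}
\begin{proof}
Write $\Delta_j:=\varphi(o_{j-1})-\varphi(o_j)$.

\smallskip\noindent{\bf Upper bounds.}
Both for $(G,p_1)$ and for $(G',p_2)$, we have $q>1$ and $M\le\ell^q$, and the coefficient of an outlet is at most $W\ell^{-q}$. Take
\[
 \Delta_j=14(2^j-1)\ell^2,\qquad\varphi(b_{j,i})=\varphi(o_{j-1})+5\ell^2,
\]
and set $\Delta_0:=0$. At $b_{j,i}$, the tooth contributes $(4\ell)^q$ to $J$. The chain contributes at least $-2^{q+1}M\ge-(4\ell)^q$, and the outlet, if present, contributes a positive amount. Thus $J(b_{j,i})\ge0$.

At $o_j$ there are at most two trunk bundles, one outlet and $L+1\le W$ teeth. Hence
\[
 \frac{J(o_j)}{W\ell^{-q}}\ge(\Delta_{j+1}-\ell^2)^q-(\Delta_j+\ell^2)^q-(\Delta_j+6\ell^2)^q-(6\ell^2)^q.
\]
This is nonnegative, because $\Delta_{j+1}-\ell^2=2\Delta_j+13\ell^2$ and $q>1$. Since $\max\varphi\lesssim2^k\ell^2$, both upper bounds follow.

\smallskip\noindent{\bf Lower bound.}
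For $(G,p_2)$, take
\[
 \Delta_j=4^{j-1}\ell^2,\qquad\varphi(b_{j,i})=\varphi(o_{j-1})+\ell^2-4(L-i)^2.
\]
Then $0\le\varphi(b_{j,i})-\varphi(o_{j-1})\le\ell^2$, so each tooth contributes a nonpositive amount at both of its ends.

At $b_{j,i}$, the chain bundle towards $b_{j,i-1}$ contributes $M(4(L-i))^q$, and the one towards $b_{j,i+1}$ contributes $-M(4(L-i))^q$. So $J(b_{j,i})\le0$ for $1\le i\le L$. At $b_{j,0}$, since $\Delta_j+\ell^2\le4^k\ell^2$, the choice of $k$ gives
\[
 J(b_{j,0})\le-M\ell^q+\ell(K/\ell)^q(4^k\ell^2)^q\le0.
\]
At $o_0$, the trunk contributes $0$, so $J(o_0)\le0$. At $o_j$ with $1\le j\le k$, the trunk bundle towards $o_{j-1}$ contributes a negative amount, and the choice of $K$ gives
\[
 J(o_j)\le W\ell^{-q}(4\Delta_j)^q-\ell(K/\ell)^q\Delta_j^q\le0.
\]
Therefore $H_{p_2}\ge\varphi(o_k)=4^k\ell^2$.
\end{proof}

\subsection{Subdivision for $p<2$}

Let $G$ have vertices $z=x_0,x_1,\ldots,x_L$ and $y_i,y_i'$ for $1\le i\le L$. Its $i$th \emph{cell} consists of the edge $\{y_i,y_i'\}$ and the four edges between $\{y_i,y_i'\}$ and $\{x_{i-1},x_i\}$. Let $G'$ be obtained by replacing each edge $\{y_i,x_i\}$ with a path of length $2$. In both graphs, the junctions are the vertices of $G$.

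\begin{prop}\label{prop:D}
If $1<p<2$, then $H_p\gtrsim L^{1+1/q}$ on $G$ and $H_p\lesssim L^2$ on $G'$.
\end{prop}
\begin{proof}
On $G$, put $d_i:=(L-i)^{1/q}$, and take
\[
 \varphi(y_i)=\varphi(y_i')=\varphi(x_{i-1})+d_{i-1},\qquad\varphi(x_i)=\varphi(y_i)+d_i.
\]
Then $J(y_i)=J(y_i')\le d_{i-1}^q-d_i^q-1=0$. Moreover, $J(x_i)=2U(d_i-1)-2U(d_i+1)<0$ for $0<i<L$, and $J(x_L)=-2$. This gives the lower bound.

On a single cell of $G'$, let $h_0$ be the $p$-harmonic function with values $0$ at $x_{i-1}$ and $1$ at $x_i$. Its values at $y_i,y_i'$ lie in $(0,1)$, by strict monotonicity of the mean. They are distinct: otherwise the edge between them would contribute nothing to their equations, which would force the values $1/3$ and $1/2$. Within the cell, \eqref{eq:parts} with $\zeta=1$ gives $F:=\cL h_0(x_i)=-\cL h_0(x_{i-1})>0$.

Let $\Delta_i:=C_2(L-i+1)$, where $C_1$ is large and $C_2$ is large in terms of $C_1$. Take
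\[
 \varphi(x_i)=\varphi(x_{i-1})+\Delta_i,\qquad
 \varphi(y)=\varphi(x_{i-1})+\Delta_ih_0(y)+C_1\quad(y\in\{y_i,y_i'\}).
\]
Each term of \eqref{eq:J} from the $i$th cell has the form $\ell^{-q}U(s\Delta_i+\beta)$. Here $\ell\in\{1,2\}$, $|\beta|\le C_1+4$, and $s\ne0$ is a difference of values of $h_0$. By the mean value theorem, for large $C_2$ this term equals
\[
 \ell^{-q}U(s)\Delta_i^q+\xi\beta\Delta_i^{q-1},
\]
with $\xi$ between two positive constants depending only on $p$.

At $y_i$ and $y_i'$ the leading terms sum to zero. Two of the three terms have $\beta\ge C_1-4$ and the third has $\beta=-1$, so $J\ge0$ there if $C_1$ is large. At $x_i$, using $\Delta_{i+1}\ge\Delta_i/2$ for $i<L$ and then concavity, we get
\[
 J(x_i)\ge F(\Delta_i^q-\Delta_{i+1}^q)-C_pC_1\Delta_i^{q-1}\ge(qFC_2-C_pC_1)\Delta_i^{q-1}\ge0.
\]
Since $\max\varphi\lesssim L^2$, the upper bound follows.
\end{proof}

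\subsection{Completing the proofs}

Theorem~\ref{th:zero} and the polynomial worst-case bound of \cite{GPZ} imply $H_p(B)\le n^{C_p}$. Hence Lemma~\ref{lem:anchor} applies with $N$ equal to a fixed power of $n$, and one such $N$ serves for both exponents, or for both $G$ and $G'$. In each of Propositions~\ref{prop:A}--\ref{prop:D}, the stated upper bound on the hitting time is $\gtrsim\log n$. So the ratio of the stated bounds is, up to a constant, a lower bound for the ratio of approximation times, by Theorem~\ref{th:zero}. By Lemma~\ref{lem:anchor}, the same holds for the ratio of consensus times after the leaves are attached.

\begin{proof}[Proof of Theorem~\ref{th:mono}]
Proposition~\ref{prop:A} gives a ratio $\gtrsim k$ on at most $\exp(Ck\log k)$ vertices, which proves the lower bound in (a). Proposition~\ref{prop:B} gives a ratio $\gtrsim L^{1/q_2-1}$ when $p_2<2$, and Proposition~\ref{prop:C} gives a ratio $\gtrsim2^k$ when $p_1>2$. These are positive powers of $\ell$, and the graphs have at most $\ell^C$ vertices. This proves (b).

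Now let $p_1\le2\le p_2$. The bound $C\log^4n$ with boundary follows from Theorem~\ref{th:gap}(a) and (b). Without boundary, let $\varphi$ be an eigenfunction of simple random walk with eigenvalue $1-\gamma_0$. Its positive and negative parts $\varphi_\pm$ are nonzero, and
\[
 \en_2(\varphi_\pm)\le\pm\sum_e\nabla\varphi\,\nabla\varphi_\pm=\gamma_0\sum_v\deg(v)\varphi_\pm(v)^2.
\]
Thus each of the disjoint sets $\{\varphi>0\}$ and $\{\varphi<0\}$, taken as the interior, has Dirichlet gap at most $\gamma_0$. Propositions~\ref{prop:small} and~\ref{prop:two} give $\Tc_{p_1}(G)\gtrsim n/\gamma_0$. Together with \eqref{eq:gan}, this proves $\rho(n)\le C\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unstable}]
For $p>2$, use Proposition~\ref{prop:C} with $p_2=p$ and $p_1=(p+2)/2$. For $p<2$, use Proposition~\ref{prop:D}. In both cases $G$ and $G'$ have comparable numbers of vertices, and the ratio of the stated bounds is at least a positive power of that number.
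\end{proof}

\section{Open questions}

Without boundary, we have a lower bound for every graph, but no general upper bound that matches it. The description of mixing times through hitting times of large sets \cite{Oli,PSo} suggests the following.

\begin{question}
Is $\Tc_p(G)$ always of order
\[
 n\Bigl(\log n+\max_{\varnothing\ne A\subsetneq V}\min\{H_p(A),H_p(V\setminus A)\}\Bigr),
\]
at least up to powers of $\log n$?
\end{question}

The proof of Corollary~\ref{cor:tree} gives a positive answer for trees, up to such powers. Our second question arises because the graphs in Sections~\ref{s:A}--\ref{s:C} have large degrees.

\begin{question}
What is the optimal exponent in Theorem~\ref{th:mono}(b)? Does a polynomial ratio persist among graphs of bounded degree?
\end{question}

\end{document}
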